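\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\MM}{\mathcal{M}}
\newcommand{\oQ}{\overline{Q}}
\newcommand{\rise}[2]{#1^{\overline{#2}}}
\newcommand{\fall}[2]{#1^{\underline{#2}}}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\plat}{plat}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\tr}{tr}
\def\pf{\noindent{\it Proof.} }
\def\qed{\hfill\rule{4pt}{7pt}}

\begin{document}
\parskip 6pt

\begin{center}
{\Large\bf Quasi-Stirling Polynomials of Arbitrary Genus on Multisets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
A permutation of a multiset $\MM$ is {\em quasi-Stirling} if it has no subword $abab$ with $a\neq b$. Yan and Zhu proved a Carlitz-type identity for the descent polynomial of these permutations. They are the genus zero members of a larger family, the permutations of $\MM$ equipped with a cyclic order on the copies of each letter. We extend the identity of Yan and Zhu to every genus and every multiset. The new identity has a parameter $N$ marking the genus. Its leading coefficient in $N$ is the identity of Yan and Zhu, and its value at $N=1$ is MacMahon's identity for all permutations of $\MM$. It can also be refined by the plateaux of each letter. As an application, we prove that if no letter occurs more than twice, then the descent polynomial has only real roots in every genus. This extends Elizalde's theorem for noncrossing labeled matchings to labeled matchings of any fixed genus. For general multisets we show that real-rootedness, and even log-concavity, can fail in genus one.

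\section{Introduction}

Throughout the paper, $\MM=\{1^{k_1},2^{k_2},\ldots,n^{k_n}\}$ is a nonempty multiset with all $k_i\geq 1$, and
$$
K=k_1+k_2+\cdots+k_n,\qquad d=K-n.
$$
For a permutation $\pi=\pi_1\pi_2\ldots\pi_K$ of $\MM$, put
$$
\des(\pi)=1+|\{r<K\mid \pi_r>\pi_{r+1}\}|,\qquad
\plat_i(\pi)=|\{r<K\mid \pi_r=\pi_{r+1}=i\}|.
$$
MacMahon \cite{MacMahon} showed that
\begin{equation}\label{eqMac}
\sum_{m\geq 1}\prod_{i=1}^n\binom{m+k_i-1}{k_i}t^m=\frac{\sum_{\pi}t^{\des(\pi)}}{(1-t)^{K+1}},
\end{equation}
where $\pi$ runs over all permutations of $\MM$. Simion \cite{Simion} proved that the numerator has only real roots. Gessel and Stanley \cite{GS} found an identity of the same shape for Stirling permutations.

A permutation of $\MM$ is {\em quasi-Stirling} if it has no subword $abab$ with $a\ne b$. This notion is due to Archer, Gregory, Pennington and Slayden \cite{Archer}. The sum of $t^{\des(\pi)}$ over these permutations is the {\em quasi-Stirling polynomial} $\oQ_{\MM}(t)$. For $\MM=\{1^2,2^2,\ldots,n^2\}$, Elizalde \cite{Elizalde} obtained an analogue of (\ref{eqMac}) and proved that $\oQ_{\MM}(t)$ is real-rooted. Yan and Zhu extended both results to all multisets, by means of the following identity.

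\begin{theorem}[\cite{YZ}]\label{thYZ}
For every multiset $\MM$,
\begin{equation}\label{eqYZ}
\sum_{m\geq 1}\frac{m^n}{d+1}\binom{m+d}{m}t^m=\frac{\oQ_{\MM}(t)}{(1-t)^{K+1}}.
\end{equation}
\end{theorem}

Yan, Yang, Huang and Zhu \cite{YYHZ} then determined the joint distribution of ascents, descents and plateaux on quasi-Stirling permutations, and showed that it depends only on $n$ and $K$. Fu and Li \cite{FL} gave new bijective proofs, and partial $\gamma$-positivity was established in \cite{YHY,FL}. Recently Fang \cite{Fang} proved that the distribution of decreasing runs also depends only on $n$ and $K$. All of this work concerns words without crossings. Here we allow crossings and measure them by a genus, and we show that (\ref{eqMac}) and (\ref{eqYZ}) are two specializations of one identity.

A {\em ribbon permutation} of $\MM$ is a pair $(\pi,\sigma)$, where $\pi$ is a permutation of $\MM$ and $\sigma$ is an element of the symmetric group $S_K$ having exactly one cycle on each of the sets $\{r\mid\pi_r=i\}$, $1\le i\le n$. Thus $\sigma$ is a cyclic order on the copies of each letter. Let $\gamma$ be the cycle $(1,2,\ldots,K)$, and let $\cyc(\tau)$ be the number of cycles of $\tau$. The {\em genus} $g$ of $(\pi,\sigma)$ is defined by
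$$
\cyc(\sigma^{-1}\gamma)=d+1-2g.
$$
In geometric terms, $(\pi,\sigma)$ is a rooted one-face bipartite map of genus $g$ whose black vertices are labeled $1,\ldots,n$ and have degrees $k_1,\ldots,k_n$. The word $\pi$ lists the labels met in a tour of the face.

It is known that $g$ is an integer with $0\le g\le d/2$, and that $g=0$ if and only if the cycles of $\sigma$ are increasing and form a noncrossing partition; see Biane \cite{Biane}. Hence the ribbon permutations of genus zero are the quasi-Stirling permutations, each occurring once. If all $k_i\leq2$, then $\pi$ determines $\sigma$, so ribbon permutations are simply the permutations of $\MM$. In that case $g$ is the usual genus of the chord diagram of $\pi$.

Define the {\em quasi-Stirling polynomial of genus $g$} as the sum $\oQ_{\MM,g}(t)$ of $t^{\des(\pi)}$ over the ribbon permutations of $\MM$ of genus $g$, and set
$$
R_{\MM}(t,N)=\sum_{g\ge 0}\oQ_{\MM,g}(t)\,N^{d+1-2g}.
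$$
Then $\oQ_{\MM,0}(t)=\oQ_{\MM}(t)$. For instance, if $\MM=\{1^2,2^2\}$, the words $1212$ and $2121$ have genus one, and $R_{\MM}(t,N)=(t+3t^2)N^3+(t^2+t^3)N$. Without descents, that is, at $t=1$, the enumeration by genus is classical; see Harer and Zagier \cite{HZ}, Jackson \cite{Jackson} and Stanley \cite{StanleyCycles}.

Write $\rise{x}{k}=x(x+1)\cdots(x+k-1)$ and $\fall{x}{k}=x(x-1)\cdots(x-k+1)$. Our main result is the following.

\begin{theorem}\label{thmain}
For every multiset $\MM$,
\begin{equation}\label{eqmain}
\frac{R_{\MM}(t,N)}{(1-t)^{K+1}}
=\sum_{m\geq1}t^m\sum_{\substack{p,q\ge 0\\ p+q=m-1}}(-1)^q\binom{m-1}{q}\binom{N+p}{m}\prod_{i=1}^n Z_{k_i},
\end{equation}
where
\begin{equation}\label{eqZ}
Z_k=\frac{m}{k(m+k)}\Big(\rise{(N+p+1)}{k}-\fall{(N-q-1)}{k}\Big).
\end{equation}
\end{theorem}

At $N=1$ only the terms with $q=0$ survive, and $Z_k=(k-1)!\binom{m+k-1}{k}$. Since each word carries $\prod_i(k_i-1)!$ choices of $\sigma$, we recover (\ref{eqMac}).

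Plateaux can be recorded as well. Let
$$
R_{\MM}(t,N;v_1,\ldots,v_n)=\sum_{(\pi,\sigma)}t^{\des(\pi)}N^{\cyc(\sigma^{-1}\gamma)}\prod_{i=1}^n v_i^{\plat_i(\pi)},
$$
summed over all ribbon permutations of $\MM$. For $m=p+q+1$, define
\begin{align*}
U_a(p,N;v)&=\sum_{r=0}^a\binom{a}{r}\fall{p}{r}\,\fall{(N+a)}{a-r}\,v^{a-r},\\
Z_k(v)&=\frac mk\sum_{a+b=k-1}(-1)^b\,U_a(p,N;v)\,U_b(q,-N;v).
\end{align*}

\begin{theorem}\label{thplat}
Put $\tilde v_i=t+(1-t)v_i$. For every multiset $\MM$,
\begin{equation}\label{eqplat}
\frac{R_{\MM}(t,N;\tilde v_1,\ldots,\tilde v_n)}{(1-t)^{K+1}}
=\sum_{m\geq1}t^m\sum_{p+q=m-1}(-1)^q\binom{m-1}{q}\binom{N+p}{m}\prod_{i=1}^n Z_{k_i}(v_i).
\end{equation}
\end{theorem}

The substitution $v_i\mapsto\tilde v_i$ is invertible, and the numbers of ascents, descents and plateaux have a constant sum. So (\ref{eqplat}) determines the joint distribution of these three statistics and the genus. Its genus zero part is as follows.

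\begin{corollary}\label{corzero}
For $m\ge1$, the coefficient of $t^mN^{d+1}$ in {\upshape(\ref{eqplat})} equals
$$
\frac{m^n}{m!}\,\Big(\frac{\partial}{\partial x}\Big)^{m-1}\Big(x^m\prod_{i=1}^n(x+v_i-1)^{k_i-1}\Big)\Big|_{x=1}.
$$
\end{corollary}

When all $v_i$ are equal, this depends on $\MM$ only through $n$ and $K$, which is the equidistribution theorem of \cite{YYHZ}. When all $v_i=1$, it is Theorem \ref{thYZ}.

We can also isolate any single genus. Define $B_{\MM,g}(m)$ by
$$
\sum_{m\geq1}B_{\MM,g}(m)t^m=\frac{\oQ_{\MM,g}(t)}{(1-t)^{K+1}}.
$$
Let $x^{[k]}=\prod_{j=0}^{k-1}(x+\frac{k-1}{2}-j)$. For fixed $m\ge1$, define polynomials $\Psi(z)$ and $\Phi_k(z)$, both with constant term $1$, by
$$
x^m\Psi(x^{-2})=x^{[m]},\qquad
x^{k-1}\Phi_k(x^{-2})=\frac{(x+\frac{m+k}{2})^{[k]}-(x-\frac{m+k}{2})^{[k]}}{k(m+k)}.
$$

\begin{corollary}\label{corgenus}
For $0\leq g\leq d/2$ and $m\ge1$,
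$$
B_{\MM,g}(m)=m^{n-1}\sum_{j=0}^g\binom{m+d-2g+2j}{d+1-2g}
\Big([z^j]\frac1{\Psi(z)}\Big)\Big([z^{g-j}]\Psi(z)\prod_{i=1}^n\Phi_{k_i}(z)\Big).
$$
In particular, if $d\geq2$, then
\begin{equation}\label{eqone}
B_{\MM,1}(m)=\frac{m^{n-1}}{24}\binom{m+d-2}{d-1}h(m),
\end{equation}
where
$$
h(m)=(d-1)(m-1)(2m+d)+\sum_{i=1}^n(k_i-1)(k_i-2)\big((m+k_i)^2-k_i-1\big).
$$
\end{corollary}

Formula (\ref{eqone}) shows that the dependence on $n$ and $K$ alone is special to genus zero.

Since $\oQ_{\MM,0}(t)$ is real-rooted for every $\MM$, it is natural to ask about higher genus. The answer is positive when all $k_i\le 2$, which is exactly the case in which ribbon permutations are ordinary words.

\begin{theorem}\label{threal}
Suppose that $k_i\leq2$ for all $i$. Then $\oQ_{\MM,g}(t)$ has only real roots for every genus $g$ that occurs. Consequently, its coefficients are log-concave and unimodal.
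\end{theorem}

For example, the permutations of $\{1^2,2^2,3^2\}$ of genus one have descent polynomial $7t^2+32t^3+20t^4+t^5$. The theorem does not extend to all multisets, or even to those with equal multiplicities.

\begin{theorem}\label{thfail}
\begin{itemize}
\item[{\upshape(i)}] Let $c_1,\ldots,c_n$ be positive integers, not all equal, and let $k_i=c_iL$. For all sufficiently large integers $L$, the polynomial $\oQ_{\MM,1}(t)$ has nonreal roots. For a suitable choice of $n$ and the $c_i$, its coefficients are not log-concave.
\item[{\upshape(ii)}] Let $\MM=\{1^k,2^k\}$. For all sufficiently large odd $k$, the polynomial $\oQ_{\MM,k-1}(t)$ has nonreal roots.
\end{itemize}
\end{theorem}

We do not classify the multisets for which real-rootedness holds in every genus. In particular, we do not know whether $k_i\le3$ for all $i$ is sufficient.

Our proofs are algebraic and do not use Theorem \ref{thYZ}. We combine barred permutations, as in \cite{GS}, with the expansion of a long cycle in hook characters, as in \cite{Jackson,StanleyCycles}. Evaluating such an expansion on conjugation-invariant matrices is a familiar device in random matrix theory; see, for example, \cite{Levy}. The new step is to express descents through a product of matrices, one for each letter, each of which acts on a hook representation as an explicit scalar. For Theorem \ref{threal} we derive a recursion in the genus, in the spirit of \cite{HZ}, and show that it preserves stability in two variables.

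\section{Proof of Theorems \ref{thmain} and \ref{thplat}}

We prove Theorem \ref{thplat} first and then set $v_i=1$. Fix $m\geq1$. On both sides of (\ref{eqplat}), the coefficient of $t^m$ is a polynomial in $N,v_1,\ldots,v_n$. We may therefore assume that $N\ge m$ is an integer and that the $v_i$ are complex numbers.

Let $X=(x_{ab})$ be an $N\times N$ matrix of commuting indeterminates. For $k\geq1$, let $E_k$ be the linear functional on power series in the $x_{ab}$ that depends only on the homogeneous component of degree $k$ and satisfies
$$
E_k(x_{a_1b_1}\cdots x_{a_kb_k})=|\{\sigma\in S_k\mid \sigma\text{ is a $k$-cycle and }a_{\sigma(r)}=b_r\text{ for all }r\}|.
$$
This is well defined because the $k$-cycles form a conjugacy class. We apply $E_k$ to matrices entry by entry. By definition,
\begin{equation}\label{eqOmega}
E_k(X^{\otimes k})=\Omega_k,
\end{equation}
where $\Omega_k$ is the sum of all $k$-cycles, acting on $(\mathbb{C}^N)^{\otimes k}$ by permuting the factors. The entries of $X^{\otimes k}$ span the forms of degree $k$, and $\Omega_k$ commutes with $S^{\otimes k}$ for every $S\in GL_N(\mathbb C)$. Hence
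\begin{equation}\label{eqinv}
E_k\big(F(SXS^{-1})\big)=E_k\big(F(X)\big)
\end{equation}
for every power series $F$.

Put
$$
Y(X;v)=I+\sum_{a\geq1}v^{a-1}X^a=(I+(1-v)X)(I-vX)^{-1}.
$$
Take $n$ matrices $X_1,\ldots,X_n$ with disjoint sets of indeterminates, and write $Y_i=Y(X_i;v_i)$. Let $\mathbb{E}$ be the functional that applies $E_{k_i}$ to the entries of $X_i$ for each $i$.

\begin{lemma}\label{lembar}
The coefficient of $t^m$ on the left-hand side of {\upshape(\ref{eqplat})} is $\mathbb{E}\tr\big((Y_1Y_2\cdots Y_n)^m\big)$.
\end{lemma}

\pf For a permutation $\pi$ of $\MM$,
$$
\tr(X_{\pi_1}\cdots X_{\pi_K})=\sum_{a_1,\ldots,a_K=1}^N\ \prod_{r=1}^K(X_{\pi_r})_{a_r a_{\gamma(r)}}.
$$
Applying $\mathbb{E}$ counts the pairs $(\sigma,a)$ such that $(\pi,\sigma)$ is a ribbon permutation and $a_{\sigma(r)}=a_{\gamma(r)}$ for all $r$. The last condition says that $a$ is constant on the cycles of $\gamma\sigma^{-1}$. Thus
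\begin{equation}\label{eqword}
\mathbb{E}\tr(X_{\pi_1}\cdots X_{\pi_K})=\sum_{\sigma}N^{\cyc(\sigma^{-1}\gamma)}.
\end{equation}
Words that are not permutations of $\MM$ are annihilated by $\mathbb{E}$.

The product $(Y_1\cdots Y_n)^m$ is a sum over sequences of $m$ weakly increasing words, possibly empty, with a factor $v_i$ for each pair of adjacent $i$'s inside one of these words. Concatenate the words and put a bar after each of them. We obtain a word $\pi$ with $m$ bars in its $K+1$ gaps. The only restriction is that the last gap and every gap with $\pi_r>\pi_{r+1}$ contain a bar.

Now fix $\pi$, give each bar the weight $t$, and sum over all placements of any number of bars. Each of the $\des(\pi)$ restricted gaps contributes $t/(1-t)$. A gap between two $i$'s contributes $v_i+t/(1-t)=\tilde v_i/(1-t)$. Every other gap contributes $1/(1-t)$. The total is $t^{\des(\pi)}\prod_i\tilde v_i^{\,\plat_i(\pi)}/(1-t)^{K+1}$, and the lemma follows from (\ref{eqword}). \qed

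Write $(p|q)$ for the hook partition $(p+1,1^q)$, and $s_\lambda(A)$ for the Schur function of the eigenvalues of a matrix $A$. We use three standard facts; see \cite[Chapter 7]{EC2} for the first two and \cite[I.3, Example 14]{Macdonald} for the third:
\begin{align}
\tr(A^m)&=\sum_{p+q=m-1}(-1)^qs_{(p|q)}(A),\label{eqMN}\\
s_{(p|q)}(I)&=\frac{N\,\rise{(N+1)}{p}\,\fall{(N-1)}{q}}{(p+q+1)\,p!\,q!}=\binom{p+q}{q}\binom{N+p}{p+q+1},\label{eqdim}\\
\frac{\det(I+wA)}{\det(I-uA)}&=1+(u+w)\sum_{p,q\geq0}u^pw^qs_{(p|q)}(A).\label{eqdet}
\end{align}

\begin{lemma}\label{lemhook}
If $a+b=k-1$, then
$$
E_k\big(s_{(a|b)}(X)\big)=\frac{(-1)^b}{k}\,N\,\rise{(N+1)}{a}\,\fall{(N-1)}{b}.
$$
\end{lemma}

\pf The irreducible character of $S_k$ indexed by $(a|b)$ has degree $\binom{k-1}{b}$ and takes the value $(-1)^b$ on $k$-cycles. So $\Omega_k$ acts on the corresponding isotypic component of $(\mathbb{C}^N)^{\otimes k}$ as the scalar $(-1)^b(k-1)!/\binom{k-1}{b}=(-1)^ba!\,b!$. By Schur--Weyl duality, the trace of $X^{\otimes k}$ on this component is $\binom{k-1}{b}s_{(a|b)}(X)$. Now (\ref{eqOmega}) gives $E_k(s_{(a|b)}(X))=(-1)^ba!\,b!\,s_{(a|b)}(I)$, and we apply (\ref{eqdim}). \qed

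For $p+q=m-1$, let $\rho_{(p|q)}$ be the irreducible polynomial representation of $GL_N(\mathbb C)$ with character $s_{(p|q)}$. It exists because $N\geq m$. Its entries are polynomials, so it can be evaluated on matrices of power series, and it remains multiplicative there.

\begin{lemma}\label{lemscalar}
The matrix $E_k\big(\rho_{(p|q)}(Y(X;v))\big)$ is $Z_k(v)$ times the identity.
\end{lemma}

\pf Write $Y=Y(X;v)$. We have $SYS^{-1}=Y(SXS^{-1};v)$. By (\ref{eqinv}), the matrix in question commutes with every $\rho_{(p|q)}(S)$, so it is a scalar by Schur's lemma. It remains to compute its trace $E_k(s_{(p|q)}(Y))$.

Put $\alpha=v+u/(1-u)$ and $\beta=v-w/(1+w)$. Then
$$
I-uY=(1-u)(I-\alpha X)(I-vX)^{-1},\qquad I+wY=(1+w)(I-\beta X)(I-vX)^{-1},
$$
and hence
$$
\frac{\det(I+wY)}{\det(I-uY)}=\frac{(1+w)^N}{(1-u)^N}\cdot\frac{\det(I-\beta X)}{\det(I-\alpha X)}.
$$
Expand both ratios of determinants by (\ref{eqdet}), apply $E_k$, and use Lemma \ref{lemhook}. Since $\alpha-\beta=(u+w)/((1-u)(1+w))$, we may cancel $u+w$ and obtain
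\begin{equation}\label{eqgf}
\sum_{p,q\geq0}u^pw^qE_k\big(s_{(p|q)}(Y)\big)
=\frac Nk\sum_{a+b=k-1}\frac{\rise{(N+1)}{a}\,\alpha^a}{(1-u)^{N+1}}\cdot\fall{(N-1)}{b}\,\beta^b(1+w)^{N-1}.
\end{equation}
By the binomial theorem,
\begin{align*}
[u^p]\frac{\rise{(N+1)}{a}\,\alpha^a}{(1-u)^{N+1}}
&=\sum_{r=0}^{\min(a,p)}\binom arv^{a-r}\,\rise{(N+1)}{a}\,\frac{\rise{(N+1+r)}{p-r}}{(p-r)!}\\
&=\frac{\rise{(N+1)}{p}}{p!}\,U_a(p,N;v).
\end{align*}
This is a polynomial identity in $N$. Replacing $(u,N,a,p)$ by $(-w,-N,b,q)$ turns it into
$$
[w^q]\,\fall{(N-1)}{b}\,\beta^b(1+w)^{N-1}=(-1)^b\,\frac{\fall{(N-1)}{q}}{q!}\,U_b(q,-N;v).
$$
Substituting both coefficients into (\ref{eqgf}) and comparing with (\ref{eqdim}), we find that $E_k(s_{(p|q)}(Y))=Z_k(v)\,s_{(p|q)}(I)$, as required. \qed

\noindent{\bf Proof of Theorem \ref{thplat}.} By (\ref{eqMN}) and Lemma \ref{lemscalar},
\begin{align*}
\mathbb{E}\tr\big((Y_1\cdots Y_n)^m\big)
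&=\sum_{p+q=m-1}(-1)^q\tr\Big(E_{k_1}\big(\rho_{(p|q)}(Y_1)\big)\cdots E_{k_n}\big(\rho_{(p|q)}(Y_n)\big)\Big)\\
&=\sum_{p+q=m-1}(-1)^qs_{(p|q)}(I)\prod_{i=1}^nZ_{k_i}(v_i).
\end{align*}
The theorem now follows from (\ref{eqdim}) and Lemma \ref{lembar}. \qed

\noindent{\bf Proof of Theorem \ref{thmain}.} If $v_i=1$, then $\tilde v_i=1$. So it suffices to show that $Z_k(1)=Z_k$. Vandermonde's identity gives $U_a(p,N;1)=\rise{(N+p+1)}{a}$. With $A=N+p+1$ and $B=N-q-1$, it follows that
$$
Z_k(1)=\frac mk\sum_{a+b=k-1}\rise{A}{a}\fall{B}{b}.
$$
For $a+b=k-1$ we have
$$
\rise{A}{a+1}\fall{B}{b}-\rise{A}{a}\fall{B}{b+1}=(A+a-B+b)\,\rise{A}{a}\fall{B}{b}=(m+k)\,\rise{A}{a}\fall{B}{b}.
$$
The sum therefore telescopes to $(\rise{A}{k}-\fall{B}{k})/(m+k)$, which gives (\ref{eqZ}). \qed

\section{Proof of Corollaries \ref{corzero} and \ref{corgenus}}

Both corollaries come from extracting a power of $N$ from the alternating sum over $q$.

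\noindent{\bf Proof of Corollary \ref{corzero}.} Fix $m$, put $p=m-1-q$, and regard
$$
F(N,q)=\binom{N+p}{m}\prod_{i=1}^nZ_{k_i}(v_i)
$$
as a polynomial in $N$ and $q$. The part of highest total degree in $U_a(p,N;v)$ is $(vN-q)^a$, and in $(-1)^bU_b(q,-N;v)$ it is $(vN-q)^b$. So $F$ has total degree $m+d$, with top part
$$
\frac{m^n}{m!}(N-q)^m\prod_{i=1}^n(v_iN-q)^{k_i-1}.
$$
The sum $\sum_q(-1)^q\binom{m-1}{q}q^j$ is $0$ for $j<m-1$ and is $(-1)^{m-1}(m-1)!$ for $j=m-1$. Hence the required coefficient is $(-1)^{m-1}(m-1)!\,[N^{d+1}q^{m-1}]F$, which depends only on the top part. Setting $N=1$ and $x=1-q$ there gives the result. \qed

\noindent{\bf Proof of Corollary \ref{corgenus}.} The polynomial $(x-N)^{[m]}$ in $x$ has the simple roots $x_q=N+(p-q)/2$, where $p+q=m-1$. Its derivative at $x_q$ is $(-1)^qp!\,q!$. Moreover,
$$
x_q^{[m]}=m!\binom{N+p}{m},\qquad Z_k=m\,x^{k-1}\Phi_k(x^{-2})\big|_{x=x_q}.
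$$
Thus the coefficient of $t^m$ in (\ref{eqmain}) is $m^{n-1}$ times the sum of the residues of the rational function
$$
\frac{x^{m+d}\,\Psi(x^{-2})\prod_i\Phi_{k_i}(x^{-2})}{(x-N)^{[m]}}.
$$
This sum is the coefficient of $x^{-1}$ in the expansion at infinity. With $\eta_j=[z^j]\Psi(z)^{-1}$, we have
$$
\frac1{(x-N)^{[m]}}=\sum_{j\geq0}\frac{\eta_j}{(x-N)^{m+2j}}
=\sum_{j,f\geq0}\eta_j\binom{m+2j+f-1}{f}\frac{N^f}{x^{m+2j+f}}.
$$
Taking $f=d+1-2g$ gives the first formula.

For $g=1$, direct expansion gives
$$
-[z]\Psi=\eta_1=\frac{m(m^2-1)}{24},\qquad [z]\Phi_k=\frac{(k-1)(k-2)}{24}\big((m+k)^2-k-1\big).
$$
Formula (\ref{eqone}) follows from these values and the identity
$$
\binom{m+d}{d-1}-\binom{m+d-2}{d-1}=\binom{m+d-2}{d-1}\frac{(d-1)(2m+d)}{m(m+1)}.
$$
This completes the proof. \qed

\section{Proof of Theorem \ref{threal}}

In this section all $k_i\leq2$, so $d$ is the number of letters occurring twice. We shall fix the genus, form a generating function over $d$, and prove that its numerator is a stable polynomial.

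Let $\vartheta=t\,\partial/\partial t$, and put
$$
\omega(p,q)=\frac{\rise{(1+N)}{p}\,\rise{(1-N)}{q}}{p!\,q!},\qquad x=N+\frac{p-q}{2},\qquad
G_d=N\sum_{p,q\geq0}\omega(p,q)\,x^d\,t^{p+q}.
$$
By (\ref{eqdim}),
\begin{equation}\label{eqomega}
(-1)^q\binom{m-1}{q}\binom{N+p}{m}=\frac Nm\,\omega(p,q)\qquad(m=p+q+1).
\end{equation}
Since $Z_1=m$ and $Z_2=mx$, Theorem \ref{thmain} becomes
\begin{equation}\label{eqRG}
\frac{R_{\MM}(t,N)}{(1-t)^{K+1}}=\vartheta^{n-1}(tG_d).
\end{equation}
The operator $\vartheta$ is injective on series without constant term. So (\ref{eqRG}) shows that $G_d$ involves only the powers $N^{d+1-2g}$ with $0\le g\le d/2$. Write
$$
G_d=\sum_gG_{d,g}(t)\,N^{d+1-2g},
$$
with $G_{d,g}=0$ outside this range. The binomial theorem gives
$$
\sum_{d\geq0}G_d\frac{z^d}{d!}=Ne^{Nz}(1-te^{z/2})^{-N-1}(1-te^{-z/2})^{N-1}.
$$
Expanding in $z$, we see that $G_0=N/(1-t)^2$ and $G_1=N^2/(1-t)^3$, and that every $G_{d,g}$ lies in $\mathbb{R}[t,(1-t)^{-1}]$. Define
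$$
\Gamma_g=\sum_{j\geq0}G_{2g+j,g}(t)\,y^j\ \in\ \mathbb{R}[t,(1-t)^{-1}][[y]],\qquad u=1-y.
$$

\begin{lemma}\label{lemrec}
We have $G_{d,0}=(1-t)^{-d-2}$, so that $\Gamma_0=1/((1-t)(u-t))$. For $g\geq1$,
\begin{equation}\label{eqrec}
(u^2-t^2)\,\Gamma_g=\tfrac14\,\vartheta^2\big((1-t^2)\,\Gamma_{g-1}\big).
\end{equation}
\end{lemma}

\pf We have $pq\,\omega(p,q)=(p+N)(q-N)\,\omega(p-1,q-1)$, where $\omega$ is zero if an argument is negative. With $\ell=p+q$, this reads
$$
\Big(\frac{\ell^2}{4}-(x-N)^2\Big)\omega(p,q)=\Big(\frac{\ell^2}{4}-x^2\Big)\omega(p-1,q-1).
$$
The value of $x$ is the same for $(p,q)$ and $(p-1,q-1)$. Multiplying by $Nx^dt^{\ell}$ and summing over $p,q\ge0$, we get
$$
(1-t^2)G_{d+2}-2NG_{d+1}+N^2G_d=\tfrac14\,\vartheta^2\big((1-t^2)G_d\big)\qquad(d\geq0).
$$
The coefficient of $N^{d+3-2g}$ is
$$
(1-t^2)G_{d+2,g}-2G_{d+1,g}+G_{d,g}=\tfrac14\,\vartheta^2\big((1-t^2)G_{d,g-1}\big).
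$$
For $g=0$ the right-hand side vanishes, and $G_{d,0}=(1-t)^{-d-2}$ follows by induction. For $g\geq1$, take $d=2g-2+j$, multiply by $y^j$, and sum over $j\geq0$ to obtain (\ref{eqrec}). \qed

A polynomial $P(t,u)$ is {\em stable} if $P(t,u)\neq0$ whenever $t$ and $u$ both have positive imaginary part. Products and factors of stable polynomials are stable. Let $\mathcal{S}$ be the set of rational functions that can be written as $P(t,u)/(u-t)^D$, where $D\geq1$ and $P$ is a real stable polynomial of degree at most $D$ in each variable. The next lemma is a form of Laguerre's theorem on polar derivatives, and we include its short proof.

\begin{lemma}\label{lemLag}
The set $\mathcal{S}$ is closed under $\vartheta$ and under $\partial/\partial y=-\partial/\partial u$. Each of these operators replaces $D$ by $D+1$ and raises the degree of the numerator in each variable by at most one.
\end{lemma}

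\pf We have
$$
\vartheta\frac{P}{(u-t)^D}=\frac{t\,(DP+(u-t)P_t)}{(u-t)^{D+1}},\qquad
-\frac{\partial}{\partial u}\frac{P}{(u-t)^D}=\frac{DP+(t-u)P_u}{(u-t)^{D+1}}.
$$
The degree bounds are clear. By symmetry in $t$ and $u$, it suffices to prove that $DP+(u-t)P_t$ is stable.

Fix $t$ and $u$ in the open upper half-plane. The case $t=u$ is immediate, so let $t\ne u$. The polynomial $P(\,\cdot\,,u)$ is nonzero, and its roots $r_1,\ldots,r_e$ lie in the closed lower half-plane, with $e\leq D$. Then
$$
\frac{DP+(u-t)P_t}{P}=(D-e)+\sum_{j=1}^e\frac{u-r_j}{t-r_j}.
$$
The M\"obius map $r\mapsto(u-r)/(t-r)$ has its zero and its pole in the open upper half-plane. It therefore sends the closed lower half-plane, together with $\infty$, onto a closed disc that contains $1$ and avoids $0$. The right-hand side is $D$ times the average of $D$ points of this disc, so it is nonzero. \qed

\begin{lemma}\label{lemstable}
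For $g\geq1$, we have $\Gamma_g=P_g(t,u)/(u-t)^{3g+1}$, where $P_g$ is a real stable polynomial with $\deg_tP_g\leq3g-2$ and $\deg_uP_g\leq g$.
\end{lemma}

\pf By Lemma \ref{lemrec},
$$
(u^2-t^2)\Gamma_1=\frac14\,\vartheta^2\,\frac{1+t}{u-t}=\frac{t(1+u)(u+t)}{4(u-t)^3}.
$$
So $P_1=t(1+u)/4$, and the claim holds for $g=1$.

Assume it holds for $g$. Since $1-t^2$ is stable, $(1-t^2)\Gamma_g$ belongs to $\mathcal{S}$ with $D=3g+1$. Two applications of Lemma \ref{lemLag}, together with (\ref{eqrec}), give
\begin{equation}\label{eqW}
(u+t)(u-t)^{3g+4}\,\Gamma_{g+1}=W(t,u),
\end{equation}
where $W$ is a real stable polynomial with $\deg_tW\leq3g+2$ and $\deg_uW\leq g+2$.

We claim that $u+t$ divides $W$. Since $2-y$ is invertible in $\mathbb{R}[[y]]$, the substitution $t=y-1$ defines a ring homomorphism from $\mathbb{R}[t,(1-t)^{-1}][[y]]$ to $\mathbb{R}[[y]]$. It sends $u+t$ to $0$. Applying it to (\ref{eqW}) yields $W(-u,u)=0$, which proves the claim. Thus $P_{g+1}=W/(u+t)$ is a polynomial. It is stable because it is a factor of $W$, and it satisfies the required degree bounds. \qed

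\noindent{\bf Proof of Theorem \ref{threal}.} By (\ref{eqRG}), the series $\oQ_{\MM,g}(t)/(1-t)^{K+1}$ equals $\vartheta^{n-1}(tG_{d,g})$. This is the value at $u=1$ of
$$
\vartheta^{n-1}\frac{t}{(u-t)^{d+2}}\quad\text{if }g=0,\qquad
\frac{1}{(d-2g)!}\,\vartheta^{n-1}\Big(\frac{\partial}{\partial y}\Big)^{d-2g}(t\,\Gamma_g)\quad\text{if }g\geq1.
$$
By Lemmas \ref{lemLag} and \ref{lemstable}, these functions belong to $\mathcal{S}$. Hence
$$
\frac{\oQ_{\MM,g}(t)}{(1-t)^{K+1}}=\frac{P(t,1)}{(1-t)^D}
$$
for some real stable polynomial $P$. As the genus $g$ occurs, $P(t,1)$ is not identically zero. Let $u$ tend to $1$ from the upper half-plane. By Hurwitz's theorem, $P(t,1)$ has no root in the open upper half-plane. Its coefficients are real, so all its roots are real, and the same is true of $\oQ_{\MM,g}(t)$. Log-concavity and unimodality follow from Newton's inequalities, since the coefficients are nonnegative. \qed

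\section{Proof of Theorem \ref{thfail}}

In both parts we fix the number of letters and let the multiplicities tend to infinity.

\noindent{\bf Proof of (i).} Write the polynomial in (\ref{eqone}) as $h(m)=h_2m^2+h_1m+h_0$, and let $c=c_1+\cdots+c_n$. As $L\to\infty$,
$$
d\sim cL,\qquad h_2\sim L^2\sum_ic_i^2,\qquad h_1\sim2L^3\sum_ic_i^3,\qquad h_0\sim L^4\sum_ic_i^4.
$$
Define $F_j(t)$ by $\vartheta^j\big(t/(1-t)^d\big)=F_j(t)/(1-t)^{d+j}$. Then $F_0=t$ and
$$
F_{j+1}=t\big((1-t)F_j'+(d+j)F_j\big).
$$
So $\deg F_j\leq j+1$, and $F_j/d^j\to t^{j+1}$ coefficientwise for fixed $j$. Since $\sum_{m\ge1}\binom{m+d-2}{d-1}t^m=t/(1-t)^d$, formula (\ref{eqone}) gives
$$
24\,\oQ_{\MM,1}(t)=h_2F_{n+1}+h_1(1-t)F_n+h_0(1-t)^2F_{n-1}.
$$
This polynomial has degree at most $n+2$, and
\begin{equation}\label{eqlimit}
\lim_{L\to\infty}\frac{24\,\oQ_{\MM,1}(t)}{d^{\,n-1}L^4}=t^n\sum_{i=1}^nc_i^2\big(c_i+(c-c_i)t\big)^2.
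\end{equation}
The $c_i$ are not all equal, so the linear forms $c_i+(c-c_i)t$ have no common root. The sum in (\ref{eqlimit}) is therefore a quadratic polynomial that is positive on $\mathbb{R}$, and its roots are nonreal. By Hurwitz's theorem, $\oQ_{\MM,1}(t)$ has nonreal roots for large $L$.

For the second assertion, let $s=17$, and take $c_1=s$ together with $s^3$ further entries equal to $1$. Then $c=4930$. The coefficients $a_0,a_1,a_2$ of $t^n,t^{n+1},t^{n+2}$ in (\ref{eqlimit}) satisfy
$$
a_0>s^4,\qquad 0<a_1<4s^3c,\qquad a_2>s^3(c-1)^2.
$$
Since $16c^2<17(c-1)^2$, we get $a_1^2<a_0a_2$. This strict inequality persists for large $L$, so log-concavity fails. \qed

\noindent{\bf Proof of (ii).} Here $d=2k-2$, so genus $k-1$ corresponds to the coefficient of $N^1$. At $N=0$ we have $\omega(p,q)=1$. For odd $k$, Theorem \ref{thmain} and (\ref{eqomega}) therefore give
$$
B_{\MM,k-1}(m)=\frac{m\,(k-1)!^2}{(m+k)^2}\sum_{p+q=m-1}\bigg(\binom{k+p}{p}+\binom{k+q}{q}\bigg)^2.
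$$
Hence, for fixed $j\geq1$ and $k\to\infty$,
$$
\frac{B_{\MM,k-1}(j+1)}{B_{\MM,k-1}(1)}\sim\frac{j+1}{2\,j!^2}\,k^{2j}.
$$
The coefficient of $t^r$ in $(1-t)^{2k+1}$ is $O(k^r)$, so multiplying by this polynomial does not change these leading terms. Thus
$$
\oQ_{\MM,k-1}(t/k^2)=\kappa\,t\,(1+e_1t+e_2t^2+e_3t^3+\cdots),
$$
where $\kappa>0$ depends on $k$, and $(e_1,e_2,e_3)\to(1,\tfrac38,\tfrac1{18})$.

Suppose that this polynomial is real-rooted. Its coefficients are nonnegative, so the last factor is $\prod_i(1+r_it)$ with all $r_i>0$. The power sums $p_j=\sum_ir_i^j$ then satisfy $p_1p_3\geq p_2^2$, by the Cauchy--Schwarz inequality. On the other hand,
$$
p_1=e_1\to1,\qquad p_2=e_1^2-2e_2\to\tfrac14,\qquad p_3=e_1^3-3e_1e_2+3e_3\to\tfrac1{24}.
$$
Since $\frac1{24}<\frac1{16}$, this is impossible for large $k$. \qed

\end{document}
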